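\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\mg}{m_{3/2}}
\newcommand{\GeV}{\,{\rm GeV}}
\begin{document}

\begin{center}
{\large\bf The gravitino mass in hybrid inflation from an exact two-field solution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the slow-roll equations of $F$-term hybrid inflation exactly in the complex inflaton plane, keeping the one-loop logarithm, the linear term induced by the gravitino mass, and a mass term of either sign from the K\"ahler potential. For the minimal K\"ahler potential we obtain the curvature perturbation in closed form and prove a bound valid on every trajectory, $\mg<5.6\times10^{10}\kappa^2$\,GeV for $n_s=0.97$, where $\kappa$ is the inflaton coupling. It is sharp to within a factor of two. For a positive mass term the linear term creates an inflection point that attracts up to $73\%$ of the initial phases. The gravitino can then be as heavy as $10^9$\,GeV with no false vacuum and with cosmic strings below the CMB limit, provided one parameter is adjusted to better than a percent. For a negative mass term and a tuned initial phase, $\mg\sim10$\,TeV is compatible even with the pulsar timing limit on stable strings.
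\end{abstract}

\section{Introduction}

Supersymmetric $F$-term hybrid inflation~\cite{FHI} ties the primordial density perturbation to the breaking of a gauge symmetry such as $U(1)_{B-L}$ at a scale $M$. It is also sensitive to supersymmetry (SUSY) breaking. The constant in the superpotential that cancels the vacuum energy gives the inflaton a linear potential proportional to the gravitino mass $\mg$~\cite{linear}.

Nakayama, Takahashi and Yanagida~\cite{NTY} combined this effect with the initial condition, cosmic string and gravitino problems. They concluded that a light gravitino is preferred and that $\mg\gtrsim100$\,TeV is disfavored, for minimal and non-minimal K\"ahler potentials alike.

Other work has concentrated on the side of the real axis where the linear term flattens the potential and lowers the spectral index~\cite{hilltop}. Analytic solutions on that axis are given in Refs.~\cite{BDKS,OS,SY}. Okada and Shafi~\cite{OS} reached $\mg\gtrsim5\times10^7\GeV$ there, but with $M$ of several times $10^{15}\GeV$ or more, where stable strings conflict with the cosmic microwave background (CMB). At $M=10^{15}\GeV$ the real-axis solution has $\mg\sim10^2\GeV$ (Sec.~\ref{sec:comp}). Buchm\"uller, Domcke, Kamada and Schmitz~\cite{BDKS} showed that the problem is really a two-field one. They studied the minimal model numerically, with approximate analytic estimates, and found that the predictions depend on the trajectory. A heavy gravitino has also been obtained by changing the model so that the linear term is suppressed or altered~\cite{evade}.

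In this paper we keep the potential of Ref.~\cite{NTY}, with the linear term at full strength, and show that its two-field dynamics is integrable. This has three consequences, according to the sign of the quartic K\"ahler coupling $k_1$.
\begin{itemize}
\item For $k_1=0$, the observables are elementary functions on the whole plane and $\mg$ obeys a trajectory-independent bound. Off the real axis, $\mg\sim10^7\GeV$ is possible at $M\sim10^{15}\GeV$.
\item For $k_1<0$, a case set aside in Ref.~\cite{NTY} because it tends to give a blue spectrum, $\mg\sim10^8$--$10^9\GeV$ is possible at $M\simeq10^{15}\GeV$. The spectrum is red and the initial position needs no tuning.
\item For $k_1>0$, $\mg\sim10$\,TeV is possible at $M\sim10^{13}\GeV$.
\end{itemize}
Two of the mechanisms involved are familiar elsewhere: inflation at an inflection point~\cite{inflection}, which appears in this model through the quartic supergravity term in Ref.~\cite{SY}, and the growth of perturbations near a ridge~\cite{ridge}. To our knowledge the exact solution, the bound, the basin of attraction and the two non-minimal regimes are new.

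Sec.~\ref{sec:model} gives the model and its solution, and Sec.~\ref{sec:const} derives the constraints. Sec.~\ref{sec:lepto} treats leptogenesis and Sec.~\ref{sec:conc} concludes. All our numerical results are evaluations of the displayed formulas.

\section{$F$-term hybrid inflation model}\label{sec:model}

\subsection{Scalar potential}

In units of $M_P=2.435\times10^{18}\GeV$ we take
\begin{equation}
W=\kappa\Phi(\Psi\bar\Psi-M^2)+\mg,\qquad
K=|\Phi|^2+|\Psi|^2+|\bar\Psi|^2+\frac{k_1}{4}|\Phi|^4 .
\end{equation}
The SUSY breaking field is assumed to be stabilized and to add nothing to the linear term. Inflation proceeds at $\Psi=\bar\Psi=0$ and ends by the time $|\Phi|=M$. Write $\Phi=-(x+iy)/\sqrt2$ and $x+iy=re^{i\theta}$, so that $\theta$ differs by $\pi$ from the angle of Ref.~\cite{NTY}. For $\sqrt2M\ll r\ll1$ the potential is~\cite{NTY,BKS}
\begin{gather}
V=\kappa^2M^4\Big(1+U+\frac{\gamma}{8}r^4\Big),\qquad U=a\ln r+\frac k2r^2-bx,\label{V}\\
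a=\frac{\kappa^2}{8\pi^2},\qquad b=\frac{2\sqrt2\,\mg}{\kappa M^2},\qquad k=-k_1,\nonumber
\end{gather}
with $\gamma=1-7k_1/2+2k_1^2$ and an irrelevant constant omitted.

We use the slow-roll approximation with constant $H=\kappa M^2/\sqrt3$ and drop the quartic term, whose size is estimated in each example. We count the remaining e-foldings $N$ up to $r=0$. The true end point and the brief fast roll at $r\lesssim\sqrt a$ shift $N$ by an amount of order one as long as $\kappa\gtrsim10M$, which we assume. The word ``exact'' refers to the resulting equations,
\begin{equation}
\dot x=b-\Big(k+\frac a{r^2}\Big)x,\qquad \dot y=-\Big(k+\frac a{r^2}\Big)y,\label{eom}
\end{equation}
where a dot denotes the derivative with respect to the elapsed e-foldings $n$.

\subsection{Exact solution}

The real axis is invariant and $y\to-y$ is a symmetry, so let $y>0$. The variable $\xi=x/y=\cot\theta$ obeys $\dot\xi=b/y$ and can serve as a clock. Since $r^2=y^2(1+\xi^2)$, the second of Eqs.~(\ref{eom}) becomes a Riccati equation,
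\begin{equation}
b\frac{dy}{d\xi}=-ky^2-\frac a{1+\xi^2}.\label{ric}
\end{equation}
For $k\ne0$ it is linearized by $\psi=e^{kn}$:
\begin{equation}
y=\frac bk\frac{\psi_\xi}{\psi},\qquad (1+\xi^2)\psi_{\xi\xi}+\lambda\psi=0,\qquad \lambda=\frac{ak}{b^2}.\label{lin}
\end{equation}
Put $\psi=f/\sin^p\theta$ with $p(1-p)=\lambda$. Then
$f_{\theta\theta}+2(1-p)\cot\theta\,f_\theta+p(2-p)f=0$, which is hypergeometric in $\sin^2(\theta/2)$. Hence
\begin{equation}
\psi_p=\frac1{\sin^p\theta}\;{}_2F_1\Big(-p,\,2-p;\,\frac32-p;\,\sin^2\frac\theta2\Big),\label{psi}
\end{equation}
and $\psi_p\simeq\xi^p$ for $\theta\to0$. The two roots $p$ give the general solution, with the usual logarithmic limit in degenerate cases. A trajectory reaches the origin, with final phase $\theta_f$, where $\psi_\xi=0$. Therefore
\begin{equation}
e^{-kN}=\psi(\theta)/\psi(\theta_f).\label{Ngen}
\end{equation}
The stationary points of $U$ lie on the real axis at $x=bp/k$, for real $p$.

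For $k=0$ the solution is elementary. Measure lengths in units of the saddle position $a/b$ and define
\begin{equation}
\eta_s=b^2/a,\qquad \tau=\eta_sN .
\end{equation}
Eq.~(\ref{ric}) gives $y=\theta-\theta_f$, and $d\tau=y\,d\theta/\sin^2\theta$ integrates to
\begin{equation}
\tau=-x+\ln\frac{\sin\theta}{\sin(\theta-y)}=-x-\ln\Big(w\,\frac{\sin y}{y}\Big),\qquad w\equiv y\cot y-x .\label{tau}
\end{equation}
At $y=0$ this reduces to the result of Ref.~\cite{OS}.

\subsection{Fine-tuning issues}\label{sec:tune}

For $k=0$, inflation ends precisely when $\theta_f=\theta-y>0$, that is, for $|y|<\pi$ and $w>0$. Beyond the curve $x=y\cot y$ the inflaton runs toward the false vacuum at large $r$.

For $k>0$, stationary points exist only if $b\ge2\sqrt{ak}$. Thus there is no false vacuum, and inflation ends from every initial position, if
\begin{equation}
\mg<m_c\equiv\frac{\sqrt k\,\kappa^2M^2}{4\pi}.\label{mc}
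\end{equation}
At $\mg=m_c$ we have $\lambda=1/4$, and there is an inflection point at $x=r_0\equiv\sqrt{a/k}$. Its basin of attraction can be found exactly.

Here $p=1/2$ and $\psi_{1/2}\propto(2{\bf E}-{\bf K})/\sqrt{\sin\theta}$, where ${\bf K}$ and ${\bf E}$ are the complete elliptic integrals of modulus $\sin(\theta/2)$. Their differentiation formulas give $\partial_\theta\ln\psi_{1/2}=-{\bf K}/[2\sin\theta\,(2{\bf E}-{\bf K})]$. The corresponding trajectory is
\begin{equation}
r=r_0\,\frac{\bf K}{2{\bf E}-{\bf K}},\qquad |\theta|<\theta_c\simeq130.7^\circ,\label{basin}
\end{equation}
where $\theta_c$ solves $2{\bf E}={\bf K}$. It comes in from infinity and ends at the inflection point.

A point with $|\theta|<\theta_c$ and $r$ larger than (\ref{basin}) cannot cross this curve, which consists of trajectories. In that region $U$ is bounded below and grows at infinity, and the only stationary point in its closure is the inflection point. Since $U$ decreases along the flow, the point converges to $r_0$. Its $\psi$ contains the second solution $\sqrt\xi\ln\xi$, so $x-r_0\simeq2r_0/\ln\xi$ while $y=x/\xi$. The approach is therefore along the real axis.

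The basin contains half of all phases at $r=2.19\,r_0$, and a fraction $\theta_c/\pi=73\%$ for $r\gg r_0$. By continuity, when $\mg$ is just below $m_c$ the same initial conditions settle on the real axis and then cross $r_0$ slowly.

Inertia does not cause an overshoot along the axis if $k\le3/4$. With $u=x/r_0>1$, the full equation at $\mg=m_c$ is $\ddot u+3\dot u+3k(u-1)^2/u=0$. Then $g=\dot u+\frac32(u-1)$ satisfies
\begin{equation}
\dot g+\tfrac32g=(u-1)\Big[\frac94-3k\,\frac{u-1}{u}\Big]\ge0 .
\end{equation}
If $g\ge0$ initially, for example for a field released from rest, it stays so. Then $u-1$ decays no faster than $e^{-3n/2}$ and never changes sign.

\section{Constraints on hybrid inflation models}\label{sec:const}

\subsection{Density perturbation}

In the $\delta N$ formalism~\cite{dN}, $A_s=(H/2\pi)^2|\nabla N|^2$ at horizon exit. With $G\equiv\sqrt a\,|\nabla N|$, this and the definition of $b$ give
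\begin{equation}
M^2=\frac{\sqrt{3A_s/2}}{G},\qquad \mg=\frac{\kappa^2M^2}{8\pi}\frac b{\sqrt a}.\label{norm}
\end{equation}
Differentiating $\nabla U\cdot\nabla N=1$ shows that $d(\nabla N)/dn=(\nabla\nabla U)\nabla N$ along a trajectory. If $\chi$ is the angle between $\nabla N$ and the radial direction, it follows that
\begin{equation}
n_s-1=2k-\frac{2a}{r^2}\cos2\chi .\label{ns}
\end{equation}
The running is $\alpha_s=\dot n_s$.

We take $N=50$, $A_s=2.1\times10^{-9}$ and $n_s=0.97$. This index lies between the Planck value $0.9649\pm0.0042$~\cite{Planck} and the value $0.9743\pm0.0034$ from the ACT combination~\cite{ACT}. The corresponding measurements of $\alpha_s$ are $-0.0045\pm0.0067$ and $0.0062\pm0.0052$.

\subsection{Cosmic strings}

The string tension is $G_N\mu=BM^2/2$. The fit quoted in Ref.~\cite{SY} gives $B\simeq0.36$ at $\kappa=0.05$ and $B\simeq0.65$ at $\kappa=0.3$. We consider two limits:
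\begin{align}
G_N\mu&\lesssim10^{-7}: & M&\lesssim1.1\times10^{15}B^{-1/2}\GeV,\label{cmb}\\
G_N\mu&\lesssim10^{-10}: & M&\lesssim3.4\times10^{13}B^{-1/2}\GeV.\label{pta}
\end{align}
The first is the CMB limit as used in Ref.~\cite{SY}. The second comes from pulsar timing~\cite{NG} and applies if the strings are stable and lose their energy mainly to gravitational waves.

\subsection{Gravitino problem}

Gravitinos are produced thermally and by inflaton decay. We use the yields collected in Ref.~\cite{NTY}. For an inflaton mass $m_\phi=\sqrt2\kappa M$ above the SUSY breaking scale, and up to factors of order one,
\begin{equation}
Y_{3/2}\simeq2\times10^{-12}\frac{T_R}{10^{10}\GeV}
+9\times10^{-13}\,\frac{10^6\GeV}{T_R}\Big(\frac{M}{10^{15}\GeV}\Big)^2\Big(\frac{m_\phi}{10^{12}\GeV}\Big)^2,\label{Y}
\end{equation}
where $T_R$ is the reheating temperature. The gravitino decays before the lightest superparticle (LSP) freezes out if~\cite{OS}
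\begin{equation}
\mg\gtrsim4.6\times10^7\GeV\,\Big(\frac{m_{\rm LSP}}{2\,{\rm TeV}}\Big)^{2/3}.\label{OS}
\end{equation}
In that case neither nucleosynthesis nor the dark matter abundance constrains $Y_{3/2}$.

\subsection{Constraints on parameter space}

\subsubsection{Minimal K\"ahler potential}

We use the units of Eq.~(\ref{tau}) and define
\begin{equation}
q=\frac1y-\cot y,\qquad c=\frac{1-q^2}{1+q^2}.
\end{equation}
Eq.~(\ref{tau}) gives $\partial_r\tau=\sin y/\sin(\theta-y)=r/w$. The identity $\nabla U\cdot\nabla N=1$ reads $(1/r-\cos\theta)\partial_r\tau+r^{-1}\sin\theta\,\partial_\theta\tau=1$, and fixes $r^{-1}\partial_\theta\tau=-qr/w$. Hence $\cos2\chi=c$ and
\begin{equation}
G=\frac{r\sqrt{1+q^2}}{w\sqrt{\eta_s}},\qquad
\sigma\equiv\frac{N(1-n_s)}2=\frac{c\,\tau}{r^2}.\label{obs}
\end{equation}
In the time $\eta_sn$, the derivatives of $y$ and $r^2$ are $-y/r^2$ and $2(x-1)$. With $dq/dy=1+q^2-2q/y$ we obtain
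\begin{equation}
\alpha_s=-(1-n_s)^2\left[\frac{1-x}{c}+\frac{2q\,[\,y(1+q^2)-2q\,]}{(1-q^2)^2}\right].
\end{equation}
Eq.~(\ref{norm}) becomes
\begin{equation}
\mg=\frac{\kappa^2\sqrt{3A_s/2}}{8\pi N}\,R,\qquad R=\frac{\tau w}{r\sqrt{1+q^2}}.\label{R}
\end{equation}

We now show that, if $n_s\le1-1/N$, every trajectory that ends inflation satisfies
\begin{equation}
\boxed{\;\mg\le\frac5{64\pi}\sqrt{\frac{3A_s}{2N^3(1-n_s)}}\;\kappa^2M_P\;}\label{bound}
\end{equation}
For our reference values the right-hand side is just under $5.6\times10^{10}\kappa^2\GeV$.

The function $y\cot y$ is concave on $(-\pi,\pi)$. So $w$ is concave along the segment from the origin, where it equals $1$, to the point of horizon exit. Integrating $\partial_r\tau=r/w$ along this segment gives
\begin{equation}
\tau\le r^2\varphi(w),\qquad \varphi(w)=\int_0^1\frac{s\,ds}{1-(1-w)s}.
\end{equation}
The hypothesis is $\sigma\ge1/2$. By Eq.~(\ref{obs}) it implies $c>0$ and $\varphi\ge\sigma/c\ge1/2$. Since $\varphi$ is decreasing and $\varphi(1)=1/2$, we have $w\le1$.

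Next, $\varphi=\sum_{j\ge0}(1-w)^j/(j+2)\le\frac12w^{-2/3}$. Indeed, the two series in $1-w$ start with the same term, and the ratios of successive coefficients obey $(j+2)/(j+3)\le(j+2/3)/(j+1)$. It follows that $w\varphi\le(8\varphi)^{-1/2}\le(c/8\sigma)^{1/2}$, and so
\begin{equation}
R^2\le\frac1{8\sigma}\,\frac{c\,r^2}{1+q^2}.
\end{equation}

Finally, $x=1-yq-w$ lies in $[-yq,1)$, and the Taylor series of $q$ gives $y\le3q$. With $Q=q^2<1$ we thus have $r^2\le\max\{1+9Q,\;9Q(1+Q)\}$, and
\begin{equation}
\frac{c\,r^2}{1+Q}\le\max\left\{\frac{(1-Q)(1+9Q)}{(1+Q)^2},\;\frac{9Q(1-Q)}{1+Q}\right\}\le\frac{25}{16}.
\end{equation}
The last step amounts to $(3-13Q)^2\ge0$ and $144Q^2-119Q+25\ge0$. Hence $R\le5/[8\sqrt{N(1-n_s)}]$, which proves (\ref{bound}).

The trajectories that fit the data form a family. Let $y_0\simeq2.04$ be the root of $q=1$. At any fixed $y<y_0$, the ratio $c\tau/r^2$ goes from at most $1/2$ at $w=1$ to infinity as $w\to0$. Eq.~(\ref{obs}) therefore has a solution for every $\sigma>1/2$. As $y\to y_0$, $\tau$ diverges and $w\propto e^{-\tau}$, so $M\to0$. Table~\ref{tab:min} lists some members of the family. The second row shows that (\ref{bound}) is sharp to within a factor of two.

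\begin{table}[ht]
\centering
\begin{tabular}{ccccccc}
\hline
$y$&$x$&$\tau$&$\theta_f$&$M/10^{15}\GeV$&$\mg/(10^{10}\kappa^2\GeV)$&$10^3\alpha_s$\\
\hline
$0$&$0.474$&$0.169$&$0$&$4.6$&$2.0$&$-0.5$\\
$0.8$&$0.417$&$0.713$&$0.29$&$3.9$&$3.0$&$-0.8$\\
$1.2$&$0.292$&$1.71$&$0.13$&$2.8$&$2.4$&$-1.6$\\
$1.4$&$0.163$&$2.73$&$0.055$&$2.0$&$1.5$&$-2.8$\\
$1.5$&$0.066$&$3.55$&$0.027$&$1.4$&$0.89$&$-3.9$\\
$\pi/2$&$-0.020$&$4.37$&$0.013$&$1.0$&$0.52$&$-5.2$\\
\hline
\end{tabular}
\caption{Solutions for $k_1=0$. The position at horizon exit is in units of $a/b$.}
\label{tab:min}
\end{table}

The first row is the known real-axis solution, which violates (\ref{cmb}). In the later rows the inflaton passes close to the saddle after horizon exit. This amplifies the fluctuation transverse to the trajectory and lowers $M$. For $\kappa=0.05$ the row $y=1.5$ gives
\begin{equation}
\mg\simeq2\times10^7\GeV,\qquad G_N\mu\simeq6\times10^{-8}.
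\end{equation}
The quartic term adds $\gamma r^2(2+c)\simeq0.0025$ to $n_s$ here, with $r$ in Planck units. Since $N\simeq-\eta_s^{-1}\ln w$ near the boundary of the basin, the non-Gaussianity is small, $f_{\rm NL}\simeq5\eta_s/6\simeq0.06$. The price is that $\theta_f$ must be selected to better than a few hundredths of a radian. The running is consistent with Planck and about $2\sigma$ below the ACT value.

\subsubsection{Non-minimal K\"ahler potential with $k_1<0$}

Let $\mg=m_c\cos\beta$ with small $\beta$. By Sec.~\ref{sec:tune}, the observable e-foldings occur on the real axis for a large set of initial conditions. On the axis $\partial_yN=0$ by symmetry, and $u=x/r_0$ obeys $\dot u=-kD/u$ with $D=1-2u\cos\beta+u^2$. Integration gives
\begin{equation}
kN=\cot\beta\,\arg\big(1-ue^{-i\beta}\big)+\tfrac12\ln D ,\label{Ninf}
\end{equation}
and Eqs.~(\ref{norm}) and (\ref{ns}) give
\begin{equation}
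n_s-1=2k\Big(1-\frac1{u^2}\Big),\qquad \alpha_s=-\frac{4k^2D}{u^4},\qquad
M^2=\sqrt{\frac{3A_sk}{2}}\,\frac Du .
\end{equation}
The spectrum is red for $u<1$, however large $k$ is. For given $k$, the index $n_s$ fixes $u$, Eq.~(\ref{Ninf}) fixes $\beta$, and $A_s$ fixes $M$. The results are in Table~\ref{tab:non}.

\begin{table}[ht]
\centering
\begin{tabular}{ccccccc}
\hline
$k_1$&$u$&$\beta$&$1-\cos\beta$&$M/10^{15}\GeV$&$\mg/(10^{10}\kappa^2\GeV)$&$10^3\alpha_s$\\
\hline
$-0.1$&$0.9325$&$0.157$&$1.2\%$&$1.8$&$3.2$&$-1.4$\\
$-0.3$&$0.9759$&$0.0673$&$0.23\%$&$0.97$&$1.7$&$-2.0$\\
\hline
\end{tabular}
\caption{Solutions for $k_1<0$.}
\label{tab:non}
\end{table}

Crossing the flat region takes about $\pi/(k\beta)\simeq150$--$200$ e-foldings. Meanwhile $y$ decays at a rate close to $2k$, so the motion is one-dimensional well before horizon exit. For $k_1=-0.3$ we find $G_N\mu\simeq8\times10^{-8}B$ and
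\begin{equation}
\mg\simeq1.7\times10^8\GeV\quad(\kappa=0.1),\qquad
\mg\simeq1.5\times10^9\GeV\quad(\kappa=0.3).\label{heavy}
\end{equation}
Both (\ref{cmb}) and, for a TeV-scale LSP, (\ref{OS}) are satisfied.

Even at $\kappa=0.3$ we have $r_0\simeq0.06$, so the quartic force is only $\gamma r_0^2/2k\simeq1.4\%$ of the quadratic one. Such corrections displace $m_c$ and $r_0$ slightly. They cannot remove the inflection point, because $\partial_x^3U=2a/r_0^3\neq0$ there.

The coupling $k_1$ need not be small, but $\mg$ must lie close to $m_c$. For $k_1=-0.1$, the range $n_s=0.965$--$0.975$ corresponds to $1-\mg/m_c=1.0\%$--$1.4\%$. The window is narrower for larger $|k_1|$.

\subsubsection{Non-minimal K\"ahler potential with $k_1>0$}

Here $p=-\nu$ or $1+\nu$, with $\nu(1+\nu)=ak_1/b^2$, and we take $0<\nu<1/2$. The saddle is at $r_s=\nu b/k_1$. Define $\eta=k_1/\nu$ and $\rho=r/r_s$. The trajectory that ends on the saddle is $y=y_s(\theta)$, given by Eq.~(\ref{lin}) with $\psi=\psi_{-\nu}$.

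Consider a neighboring trajectory with $\theta_f\ll1$. The conditions $\psi=1$ and $\psi_\xi=0$ at $\theta_f$ give
\begin{equation}
\psi\simeq\frac{(1+\nu)\,\theta_f^{-\nu}\,\psi_{-\nu}+\nu\,\theta_f^{1+\nu}\,\psi_{1+\nu}}{1+2\nu}.
\end{equation}
The Wronskian of the two solutions with respect to $\xi$ is $1+2\nu$. For $\theta$ of order one, Eqs.~(\ref{lin}) and (\ref{Ngen}) then yield
\begin{equation}
e^{k_1N}=\frac{1+\nu}{1+2\nu}\,\theta_f^{-\nu}\psi_{-\nu},\qquad
y_s-y=r_s\,\frac{1+2\nu}{1+\nu}\,\frac{\theta_f^{1+2\nu}}{\psi_{-\nu}^2}.\label{near}
\end{equation}
Thus $N=-\ln(y_s-y)/[(1+2\nu)\eta]$ plus a regular term.

The inflaton velocity is $b\,v$, with
\begin{equation}
v_r=\cos\theta+\nu\rho-\frac{1+\nu}{\rho},\qquad v_\theta=-\sin\theta .
\end{equation}
By Eq.~(\ref{ric}), $\nabla(y-y_s)$ has polar components $(-v_\theta,v_r)$. Therefore, to leading order in $\theta_f$,
\begin{equation}
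G=\frac{|v|\,e^{2k_1N}}{\theta_f\sqrt{(1+\nu)\eta}},\qquad
n_s-1=-2\eta\left[\nu+\frac{1+\nu}{\rho^2}\,\frac{v_\theta^2-v_r^2}{|v|^2}\right],\label{pos}
\end{equation}
and $b/\sqrt a=\sqrt{\eta/(1+\nu)}$. The string tension is proportional to $\theta_f$. Unlike in the minimal model, the $k_1$ term supplies the red tilt, so $M$ can be very small without a large running.

As an example take $\nu=0.08$ and horizon exit at $\theta=3\pi/4$. Eq.~(\ref{psi}) gives $\psi_{-\nu}=1.256$ and $\rho=2.958$, so $v_r=-0.836$. The tilt fixes $\eta=0.252$, that is, $k_1=0.020$. Then Eq.~(\ref{near}) gives $\theta_f=2.4\times10^{-5}$, and $G=6.5\times10^5$. Hence
\begin{equation}
M\simeq2\times10^{13}\GeV,\qquad G_N\mu\simeq4\times10^{-11}B,\qquad
\mg\simeq10\,{\rm TeV}\Big(\frac\kappa{0.05}\Big)^2,\label{light}
\end{equation}
which satisfies the pulsar timing limit (\ref{pta}). Differentiating Eq.~(\ref{pos}) along the flow gives $\alpha_s\simeq-0.002$, and $f_{\rm NL}\simeq5(1+2\nu)\eta/6\simeq0.24$. The quartic term adds about $0.002$ to $n_s$ at $\kappa=0.05$.

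This example is less precise than the others. Inertia lowers the growth rate at the saddle, $\eta_u=(1+2\nu)\eta$, to $(\sqrt{9+12\eta_u}-3)/2$, which is an $8\%$ change. We estimate that this raises $M$ by less than a factor of two. A small decrease of $\nu$ compensates for it, since $M$ is already six times larger at $\nu=0.1$.

At $\kappa=0.05$ and $T_R=3\times10^6\GeV$, Eq.~(\ref{Y}) gives $Y_{3/2}\sim10^{-15}$, below the nucleosynthesis limit for this mass~\cite{KKMY}. The initial phase must be tuned at the level of $\theta_f$.

\subsubsection{Comparison with the real-axis solution}\label{sec:comp}

In the minimal model on the real axis, $M$ can be lowered by moving horizon exit close to the waterfall point. This requires a small $\kappa$. In our notation, Eqs.~(27)--(31) of Ref.~\cite{BDKS} give
\begin{equation}
1-n_s\simeq\frac{\kappa^2}{8\pi^2M^2}\ln\frac{3\pi^2A_s}{8\kappa^2N^2M^2},\qquad
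\mg\simeq\frac{\ln2}{16\pi^2}\,\kappa^3M .
\end{equation}
At $M=10^{15}\GeV$ these imply $\kappa\simeq3\times10^{-4}$ and $\mg\sim10^2\GeV$. At $M=2\times10^{13}\GeV$ they imply a gravitino in the keV range.

At the same $M$, $A_s$ and $n_s$, Eq.~(\ref{heavy}) exceeds the first value by six to seven orders of magnitude, and Eq.~(\ref{light}) exceeds the second by about nine. The reason is that in our solutions $G$, and hence $M$, does not depend on $\kappa$. The gravitino mass can then grow as $\kappa^2$ at fixed $M$.

\section{Nonthermal leptogenesis}\label{sec:lepto}

The solution (\ref{heavy}) also accommodates the baryon asymmetry. Let the inflaton decay into the lightest right-handed neutrino, of mass $m_N$. The estimates in Sec.~4 of Ref.~\cite{NTY} are
\begin{equation}
T_R\simeq3\times10^7\GeV\Big(\frac\kappa{10^{-5}}\Big)^{3/2}\Big(\frac M{10^{15}\GeV}\Big)^{1/2}\frac{m_N}{m_\phi},\qquad
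\frac{n_B}s\simeq10^{-10}\,\frac{T_R}{10^6\GeV}\,\frac{m_N}{m_\phi}\,\delta_{\rm eff},
\end{equation}
where $\delta_{\rm eff}$ is the effective CP phase and washout is neglected for $m_N>T_R$.

For $\kappa=0.1$, $M=10^{15}\GeV$ and $m_N=3\times10^{10}\GeV$, they give $T_R\simeq6\times10^9\GeV$ and $n_B/s\sim10^{-10}\delta_{\rm eff}$. Eq.~(\ref{Y}) gives $Y_{3/2}\simeq4\times10^{-12}$. The gravitino decays at a temperature $T_d$ above $10^2\GeV$, so its share of the energy density is of order $\mg Y_{3/2}/T_d\lesssim10^{-5}$ and the asymmetry is not diluted. The low reheating temperature of the example (\ref{light}) would instead call for another source of the asymmetry.

\section{Conclusions and discussion}\label{sec:conc}

The slow-roll dynamics of $F$-term hybrid inflation with a linear term reduces to a hypergeometric equation. For the minimal K\"ahler potential this gives the bound (\ref{bound}) on all trajectories.

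The solution also shows that the three problems identified in Ref.~\cite{NTY} do not require a light gravitino. For $k_1\simeq-0.3$ and $\mg\sim10^8$--$10^9\GeV$, there is no false vacuum and the majority of initial phases lead to the same observables. The strings satisfy the CMB limit, and the gravitino decays before LSP freeze-out. For $k_1\simeq0.02$, a 10\,TeV gravitino survives even the pulsar timing limit.

These results have limitations. Each regime with small $M$ needs a tuning, either of $\mg/m_c$ or of the initial phase. The bound (\ref{bound}) is proved for the potential $U$ with $k_1=0$, and does not cover horizon exit near the waterfall point or near the Planck scale. The solutions with $\mg\gtrsim10^7\GeV$ do not satisfy (\ref{pta}), so they require strings that are metastable or that radiate mainly into particles. Eq.~(\ref{OS}) also presupposes an LSP much lighter than the gravitino, unless $R$-parity is broken.

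All our examples that satisfy (\ref{cmb}) have a negative running, between about $-0.001$ and $-0.005$. A firm measurement of positive running would exclude them.

\end{document}
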